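\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\dT}{\check T}
\newcommand{\dN}{\check N}
\newcommand{\dZ}{\check Z}
\newcommand{\DI}{\mathrm{DI}(4)}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Lim}{lim}
\DeclareMathOperator{\rank}{rank}

\title{A short proof that $2$-compact groups are $N$-determined}
\author{Claude}
\date{Autonomous unpublished manuscript}

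\begin{document}

\begin{abstract}
We give a new proof of the classification of connected $2$-compact groups and
of M{\o}ller's theorem on nonconnected ones. The main simplification is an
elementary argument with commuting involutions, which shows for all simple
Lie groups at once that the obstruction groups vanish. It replaces the
case-by-case calculations on which the earlier proofs depend.
\end{abstract}

\maketitle

\section{Introduction}

By a $2$-compact group we mean, following Dwyer and Wilkerson \cite{DW94}, a
loop space $X=\Omega BX$ with finite mod $2$ cohomology whose classifying space
is pointed, connected and $2$-complete. A compact Lie group whose components
form a $2$-group yields one by completion, and we keep the name of the Lie
group for it. The group $\DI$ of \cite{DW93} does not arise in this way. Every
$2$-compact group has a maximal torus $i\colon T\to X$, a Weyl group $W$, and a
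maximal torus normalizer $j\colon N\to X$, related by a fibration
\[
  BT\to BN\to BW .
\]
We write $\dT\cong(\Z/2^\infty)^r$ and $\dN$ for the discrete approximations
to $T$ and $N$. The automorphisms of $N$ that are the identity on $T$ and on
$W$ form the group $H^1(W;\dT)$.

The groups $\mathrm O(2)$ and $\SO(3)$ show that $N$ cannot detect components.
M{\o}ller \cite{M} therefore considers the \emph{maximal torus normalizer pair}
$(N,N_0)$, where $N_0$ belongs to the identity component $X_0$. Here $N_0$ is
the preimage in $N$ of the Weyl group $W_0$ of $X_0$, and $W/W_0=\pi_0X$. In his
terminology, $X$ is \emph{totally $N$-determined} if, up to based homotopy,
\begin{itemize}
\item the identity is the only automorphism $f$ of $X$ with $fj=j$, and
\item whenever $j'\colon N\to X'$ exhibits $(N,N_0)$ as the pair of another
  $2$-compact group, there are an isomorphism $f\colon X\to X'$ and an
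  $\alpha\in H^1(W;\dT)$ with $fj=j'\alpha$.
\end{itemize}
It is \emph{uniquely $N$-determined} if, moreover, an automorphism of $X$ can be
recovered from the map it induces on $\pi_*(BN)$. It is \emph{LHS} if
restriction $H^1(W;\dT)\to H^1(W_0;\dT)^{W/W_0}$ is onto. We prove the main
theorem of \cite{M}.

\begin{thm}\label{main}
\begin{enumerate}
\item Every connected $2$-compact group is isomorphic to a product
  $G\times\DI^t$, where $G$ is a compact connected Lie group and $t\ge0$.
\item Every connected $2$-compact group is uniquely $N$-determined.
\item Every LHS $2$-compact group is totally $N$-determined.
\end{enumerate}
\end{thm}

Say that two connected $2$-compact groups $X$ and $X'$ \emph{have the same root
datum} if their maximal tori have been identified in a way that matches Weyl
groups and coroots (\S\ref{facts}). A morphism $f\colon X\to X'$ is then
\emph{under $T$} if $fi$ is homotopic to $i'$. Call $X$ \emph{rigid} if for every
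such $X'$ there is exactly one homotopy class of isomorphisms $X\to X'$ under
$T$. Theorem~\ref{main} will be deduced from the following form of the
classification, which is due to Andersen and Grodal \cite{AG09}.

\begin{thm}\label{rigid}
Every connected $2$-compact group is rigid.
\end{thm}

The proof has two parts. Section~\ref{general} reduces the problem to a simple,
simply connected group $X$, and sets up the construction of a map $BX\to BX'$ by
gluing maps on centralizers. It then remains to show that the obstructions to
gluing vanish. For $\DI$ this is easy. For Lie groups it is the next theorem,
proved in Section~\ref{lie}.

\begin{thm}\label{vanish}
Let $G$ be a simple, simply connected compact Lie group, and let $Z$ be the
$2$-primary part of its center. For a nontrivial elementary abelian $2$-subgroup
$V$ of $G/Z$, let $C(V)\subset G$ be the preimage of its centralizer. Let $ZC(V)$
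be the center of $C(V)$, and $\dZ C(V)$ the $2$-power torsion in $ZC(V)$. Over
the Quillen category of $G/Z$,
\[
  \Lim^k\dZ C=0\quad(k=1,2),\qquad
  \Lim^k\big(\pi_1(ZC)\otimes\Q\big)=0\quad(k\ge1).
\]
\end{thm}

Two proofs of the classification are in the literature. M{\o}ller \cite{M} goes
through the simple centerless groups family by family, lists their elementary
abelian subgroups of low rank, and computes obstruction groups by machine.
Andersen and Grodal \cite{AG09}, whose proof is the closest to ours, lift the
centralizers to the simply connected cover. They then change to the
decomposition by $2$-radical subgroups and quote the vanishing theorem of
Jackowski, McClure and Oliver \cite{JMO}, which is proved case by case.
Theorem~\ref{vanish} makes both the second decomposition and that vanishing
theorem unnecessary. We also do without the computation of the extension class of
$N$ in \cite{DW05} and the description of automorphisms in \cite{AG08}. What
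remains of case analysis is the list of $2$-adic root data, on which all three
proofs rely, and a familiar remark about $\SO(2n+1)$ (Lemma~\ref{split}).

Much of the framework is borrowed. Induction over centralizers comes from
\cite{DWc,AGMV,M}. Root subgroups and the lifted centralizers $C(V)$ are used as
in \cite{AG08,AG09}. Our treatment of component groups follows \cite{M}, where
one also finds the device of comparing two maps by means of an involution in the
identity component of a centralizer. Lemma~\ref{tits} adapts a classical proof
of the braid relations of Tits \cite{Ti}, \cite[9.3]{Sp}. The averaging in
Lemma~\ref{average} and in Section~\ref{di4} is an elementary version of the
transfer arguments of \cite{JM} and \cite[8.1]{DW93}. No result of \cite{M} is
assumed.

\section{$N$-determined $2$-compact groups}\label{general}

A morphism of $2$-compact groups is a based map of classifying spaces, and
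$\simeq$ denotes free homotopy. For a connected target, free and based homotopy
agree. A \emph{$2$-normalizer} is the preimage in $N$ of a Sylow $2$-subgroup
of $W$.

\subsection{Root data and centralizers}\label{facts}

We list the results on $2$-compact groups that we take as known. None of them
depends on the classification.

\smallskip\noindent
\textbf{(F1)} \emph{Maximal tori} \cite[\S\S8--9]{DW94}, \cite{DWc},
\cite[3.4, 5.6]{DWs}, \cite[3.11]{M99}. Let $H$ be connected. Composition with $i$
is an equivalence $BT\simeq\map(BT,BT)_1\to\map(BT,BH)_i$, and $W$ acts
faithfully on $L=\pi_1T$ as a reflection group. Every morphism $\Z/2\to H$
factors through $T$. Two morphisms from a finite abelian $2$-group to $T$ that
become homotopic in $H$ differ by an element of $W$. A morphism under $T$ between
connected $2$-compact groups with the same $N$ is an isomorphism.

\smallskip\noindent
\textbf{(F2)} \emph{Root subgroups} \cite{DW05,AG08}; see also
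\cite[\S2]{Gr}. Let $H$ be connected and let $s\in W$ be a reflection. The
centralizer of the identity component of $T^s$ is connected, with Weyl group
$\langle s\rangle$, and its simply connected cover is $\SU(2)$ by \cite{DMW}. The
resulting morphism $\SU(2)\to H$ determines the \emph{coroot} $b_s\in L$, up to a
unit. It carries the discrete normalizer of $\SU(2)$ onto the \emph{root subgroup}
\[
  N_s=\dT_s\cup\dT_sn_s\subset\dN,\qquad
  \dT_s=b_s\otimes\Z/2^\infty=(1-s)\dT,\qquad n_s^2=b_s\otimes\tfrac12 ,
\]
where $n_s$ lifts $s$. The \emph{root} $\beta_s$ is defined by
$(1-s)x=\beta_s(x)b_s$. The \emph{root datum} is $(W,L,\{\Z_2b_s\})$. These
constructions are natural for isomorphisms and for monomorphisms of maximal rank
between connected groups. In particular, conjugation in $\dN$ permutes the root
subgroups. The root subgroups depend on $j$, but the root datum depends only on
$N$. Indeed, $\Z_2b_s=\ker(1+s)$ unless $s$ is trivial mod $2$ and lifts to an
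involution in $\dN$, in which case $\Z_2b_s=2\ker(1+s)$.

\smallskip\noindent
\textbf{(F3)} \emph{Centers and centralizers} \cite[1.3, 7.5, 7.6]{DWc}. For any
$H$, the space $\map(BH,BH)_1$ is the classifying space of the center $Z(H)$, an
abelian $2$-compact group. Let $H$ be connected. Then
$\dZ(H)=\bigcap_s\ker\beta_s\subset\dT^W$. For a finite subgroup $A\subset\dT$,
the centralizer $C_H(A)$ has maximal torus normalizer $C_N(A)$, and the Weyl group
of its identity component is generated by the reflections $s$ with $\beta_s(A)=0$.

\smallskip\noindent
\textbf{(F4)} \emph{Quotients} \cite[8.3]{DW94}, \cite[4.6]{MN}. A finite central
subgroup $A$ of $H$ has a quotient $2$-compact group $H/A$. If $H$ is connected,
the maximal torus normalizer of $H/A$ is $N/A$. For any $2$-compact group $K$,
the space $\map(B(H/A),BK)$ is equivalent, by composition, to the space of those
maps $BH\to BK$ that are null on $BA$. This is the Zabrodsky lemma combined with
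Miller's theorem \cite{Mi}, \cite[\S3]{Dw}.

\smallskip\noindent
\textbf{(F5)} \emph{Covers and products.} Let $H$ be connected. The kernel of the
surjection $L\to\pi_1H$ is spanned by the coroots \cite{DW09}. Thus the root
datum of $H$ determines that of its simply connected cover $\widetilde H$. Let $R$
be the central torus with lattice $L^W$. Then $H$ is the quotient of
$\widetilde H\times R$ by a finite central subgroup, the kernel of
$\widetilde T\times R\to T$ \cite[5.4]{MN}. Every splitting of the $W$-module $L$
is induced by a product splitting of $H$ \cite[1.4]{DWs}.

\smallskip\noindent
\textbf{(F6)} \emph{The centralizer decomposition} \cite{JM,DW92},
\cite[8.1]{DWc}. Let $Y$ be a nontrivial $2$-compact group. The objects of its
Quillen category $\A(Y)$ are the homotopy classes of monomorphisms
$\nu\colon V\to Y$, with $V$ a nontrivial elementary abelian $2$-group. The
morphisms are the homomorphisms compatible with these classes. Put
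$BC_Y(V)=\map(BV,BY)_\nu$. Then $\hocolim BC_Y(V)\to BY$ is a mod $2$
equivalence, and $\Lim^kH^*(BC_Y(V);\F_2)=0$ for $k>0$. Taking $*=0$, we see that
a constant functor whose value is a finite abelian $2$-group has no higher limits.

\smallskip\noindent
\textbf{(F7)} \emph{Lie groups} \cite{DZ,La}, \cite[3.2, A.4]{JMO}. Let $H$ be a
compact Lie group with $\pi_0H$ a $2$-group. Homotopy classes of morphisms from a
finite $2$-group to $H$ are conjugacy classes of homomorphisms. Their centralizers
are the Lie centralizers, whose components again form $2$-groups. It follows that
a finite $2$-subgroup is central in the homotopical sense only if it is central in
the usual sense, so $\dZ(H)$ is the $2$-power torsion of the Lie center.

\smallskip\noindent
\textbf{(F8)} \emph{The group $\DI$} \cite{DW93,La}. Its Quillen category is
equivalent to the category of nonzero subspaces of $\F_2^4$ and injective linear
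maps. The centralizers of the objects $V$ of rank $1,2,3,4$ are
\[
  \Spin(7),\qquad \SU(2)^3/\{\pm1\},\qquad T\rtimes\{\pm1\},\qquad (\Z/2)^4,
\]
each with center $V$. The group $\DI$ is simply connected and centerless, of rank
$3$, and $W(\Spin(7))$ has index $7$ in its Weyl group.

\smallskip\noindent
\textbf{(F9)} \emph{The list of root data} \cite[1.12]{DW05}. The root datum of any
connected $2$-compact group is isomorphic to that of some $G\times\DI^t$. This is
a purely algebraic result on $2$-adic reflection groups.

\smallskip
By (F8) and (F9), the Weyl group of a connected $2$-compact group contains
$W_c=W(G\times\Spin(7)^t)$ as a subgroup of odd index. Restriction from $W$ to
$W_c$ is therefore injective on $H^*(-;\dT)$, and every reflection is conjugate to
one in $W_c$.

\subsection{Maximal torus normalizer pairs}

\begin{lemma}\label{maps}
Let $H$ be a $2$-compact group, and let $N_1\subset N$ be the preimage of a
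subgroup $W_1\subset W$. Then $\alpha\mapsto j\alpha$ is a bijection from
$H^1(W_1;\dT)$ to the set of based homotopy classes of morphisms $N_1\to H$ that
agree with $j$ on $T$ and on $\pi_0$. If $H$ is connected, then $\map(BN,BH)_j$ is
the classifying space of an abelian $2$-compact group, and restriction to $BT$
identifies its discrete approximation with $\dT^W$.
\end{lemma}

\begin{proof}
Put $\pi=\pi_0H$. As $BH_0$ is simply connected, based homotopy classes of maps to
$BH$ with a given effect on $\pi_1$ are the same as homotopy classes of maps over
$B\pi$. The maps $BN_1\to BH$ in question are thus the sections of a fibration
over $BW_1$ with fibre $\map(BT,BH_0)_i$. By (F1), composition with $j$ identifies
this fibration with the one whose sections are the self-maps of $BN_1$ over $BW_1$
that are homotopic to the identity on $BT$. The space of sections is
$(BT)^{hW_1}$. Its set of components is $H^2(W_1;L)=H^1(W_1;\dT)$, and each
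component has discrete approximation $B(\dT^{W_1})$.
\end{proof}

\begin{lemma}\label{underN}
Let $H$ and $H'$ be connected, with the same $N$ and with the same root subgroups
in $\dN$. Then every isomorphism $f\colon H\to H'$ under $T$ satisfies
$fj\simeq j'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{maps}, $fj\simeq j'\alpha$ with $\alpha\in H^1(W;\dT)$. By naturality
$\alpha$ preserves each root subgroup. For the simple reflections $s$ of $W_c$ we
therefore have $\alpha(n_s)=t_sn_s$ with $t_s\in\dT_s$. The simple roots are
linearly independent and $\dT$ is divisible, so the equations $(1-s)t=t_s$ have a
common solution $t\in\dT$. On the preimage of $W_c$, the automorphism $\alpha$ is
conjugation by $t$. Thus $\alpha$ restricts to $0$ in $H^1(W_c;\dT)$, and so
$\alpha=0$.
\end{proof}

\begin{lemma}\label{tits}
Let $X$ be a simply connected compact Lie group or $\DI$, and let $X'$ have the
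same root datum. There is an isomorphism $\dN\to\dN'$ that is the identity on $\dT$
and carries each $N_s$ to $N'_s$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_r$ be the simple reflections of $W_c$, and put $n_k=n_{s_k}$. The
simple coroots form a basis of $L$, so $\dT=\prod_k\dT_{s_k}$. For $k\ne l$, let $m$
be the order of $s_ks_l$, and consider the words
\[
  x=n_kn_ln_k\cdots,\qquad y=n_ln_kn_l\cdots
\]
of length $m$. Then $xy^{-1}\in\dT$. Write $x=n_ku$ and $y=un_p$, where
$p\in\{k,l\}$. Then $xy^{-1}=n_k\cdot un_p^{-1}u^{-1}$. The second factor lies in a
root subgroup and lifts $s_k$, so it lies in $N_{s_k}$. Hence
$xy^{-1}\in\dT_{s_k}$. By symmetry $yx^{-1}\in\dT_{s_l}$, and so $x=y$.

It follows from the Coxeter presentation of $W_c$ that its preimage $\dN_c$ is
presented by $\dT$ and the $n_k$, subject to these braid relations and to
$n_ktn_k^{-1}=s_k(t)$ and $n_k^2=b_{s_k}\otimes\frac12$. The same holds in $X'$.
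Thus $n_k\mapsto n'_k$ defines an isomorphism $\alpha_c\colon\dN_c\to\dN'_c$. It
matches the root subgroups of all reflections in $W_c$, since each of them is
conjugate to a simple one. For a Lie group $W_c=W$, and we are done.

For $\DI$, the extension classes of $\dN$ and $\dN'$ agree on $W_c$, so they agree.
Choose an isomorphism $\alpha\colon\dN\to\dN'$ that is the identity on $\dT$. For
each reflection $s$, let
\[
  c_s\in H^1(\langle s\rangle;\dT)=\ker(1+s)/\dT_s
\]
be the class of $\alpha(n_s)(n'_s)^{-1}$. It vanishes exactly when
$\alpha(N_s)=N'_s$, and $c_{wsw^{-1}}=wc_s$. The difference
$d\in H^1(W_c;\dT)$ between $\alpha$ and $\alpha_c$ restricts to $c_s$ for each
$s\in W_c$. Let $e\in H^1(W;\dT)$ be the transfer of $d$, and compute its
restriction to any $\langle s\rangle$ by the double coset formula. Each fixed point
of $s$ on $W/W_c$ contributes $c_s$, and each free orbit contributes $0$. The number
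of fixed points is odd and $2c_s=0$, so $e$ restricts to $c_s$. Correcting $\alpha$
by $-e$ gives the isomorphism we want.
\end{proof}

The next lemma serves both for Theorem~\ref{main}(3) and for the nonconnected
centralizers that occur in the induction.

\begin{lemma}\label{extend}
Let $H$ and $H'$ be $2$-compact groups, and assume that $H_0$ is rigid.
\begin{enumerate}
\item Suppose that $H$ and $H'$ have the same pair $(N,N_0)$, and that the
  isomorphism $f_0\colon H_0\to H'_0$ under $T$ satisfies $f_0j_0\simeq j'_0$.
  Then there is an isomorphism $f\colon H\to H'$ such that $fj$ is based homotopic
  to $j'\alpha$ for some $\alpha\in H^1(W;\dT)$. If $\dZ(H_0)=\dT^{W_0}$, we can
  take $\alpha=0$.
\item Two isomorphisms $H\to H'$ that are homotopic on a $2$-normalizer of $H$ are
  homotopic. This holds for based and for free homotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\pi=W/W_0$. Restriction along $j_0$ is a map
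\[
  \rho\colon\map(BH_0,BH'_0)_{f_0}\to\map(BN_0,BH'_0)_{j'_0}.
\]
The monodromy action of $\pi$ fixes the class of $j'_0$, and hence, by rigidity,
that of $f_0$. So $\rho$ is the map on fibres of a map of fibrations over $B\pi$.
Their sections are the maps $BH\to BH'$ over $B\pi$ that extend the class of $f_0$,
and the maps $BN\to BH'$ over $B\pi$ that extend the class of $j'_0$.

By (F3) and Lemma~\ref{maps}, $\rho$ induces the inclusion
$\dZ(H_0)\to\dT^{W_0}$ on discrete approximations. By Lemma~\ref{split} this is a
split injection of $\pi$-modules, so it is injective on $H^1(\pi;-)$ and
$H^2(\pi;-)$. Apply Lemma~\ref{obstruction} to the group $\pi$. The second
fibration has the section $j'$, so the first has a section $f$. Moreover,
\begin{equation}\label{inj}
  \text{$\rho$ is injective on homotopy classes of sections.}
\end{equation}
The morphism $f$ is an isomorphism, and $fj$ has the form $j'\alpha$ by
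Lemma~\ref{maps}. If $\dZ(H_0)=\dT^{W_0}$, then $\rho$ is an equivalence, and we
choose $f$ to correspond to $j'$.

(2) After changing one isomorphism by a free homotopy, we are in the based case. So
let $\theta$ be an automorphism of $H$ that is based homotopic to the identity on
a $2$-normalizer. It is the identity on $\pi$, because the $2$-normalizer maps onto
$\pi$, and it is the identity on $H_0$ by rigidity. By Lemma~\ref{maps},
$\theta j=j\alpha$ for a class $\alpha$ that vanishes on a Sylow $2$-subgroup of
$W$. Hence $\alpha=0$. Now \eqref{inj}, with $H'=H$, shows that $\theta$ is the
identity.
\end{proof}

\subsection{Reduction to the simple, simply connected case}

\begin{lemma}\label{reduce}
A product $X=G\times\DI^t$ is rigid if the simple factors $X_k$ of its simply
connected cover are rigid.
\end{lemma}

\begin{proof}
Let $X'$ have the same root datum as $X$. By (F5), $\widetilde X'=\prod X'_k$, where
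$X'_k$ has the same root datum as $X_k$. This gives an isomorphism
$\widetilde X\times R\to\widetilde X'\times R$ under $\widetilde T\times R$. By (F4)
and (F5) it descends to an isomorphism $X\to X'$ under $T$.

It remains to show that an automorphism $f$ of $X$ under $T$ is the identity. It
induces an automorphism $\tilde f$ of $\widetilde X$, which is under $\widetilde T$
because $H^1(B\widetilde T;\pi_1X)=0$. The $k$th coordinate of $\tilde f$ restricts
to the identity on $X_k$, by (F1) and rigidity. Its adjoint
\[
  \textstyle\prod_{l\ne k}BX_l\to\map(BX_k,BX_k)_1=BZ(X_k)
\]
is null, since the source is $2$-connected. So $\tilde f\simeq1$. Let
$q\colon\widetilde X\times R\to X$ be the quotient map. Then $fq$ and $q$ agree on
$\widetilde X$ and on $R$. Their adjoints take values in the component of
$\map(BR,BX)$ that contains the inclusion. Since $R$ is central, evaluation is an
equivalence from this component to $BX$. Hence $fq\simeq q$, and $f\simeq1$ by (F4).
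\end{proof}

\subsection{Simple, simply connected $2$-compact groups}\label{glue}

Let $X$ be a simple, simply connected compact Lie group or $\DI$, and let $X'$
have the same root datum. By Lemma~\ref{tits} we may assume that $X$ and $X'$ have
the same $N$ and the same root subgroups. No coroot lies in $2L$, because each is
conjugate to a member of a basis. An element of $\dT$ is therefore fixed by $s$ if
and only if it is killed by $\beta_s$.

Let $Z=\dT^W$ be the common finite center, and put $Y=X/Z$, $Y'=X'/Z$ and
$\A=\A(Y)$. For an object $V$ of $\A$, and for a morphism $\nu'\colon V\to Y'$, form
the homotopy pull-backs
\[
  BC(V)=BX\times_{BY}BC_Y(V),\qquad BC'(\nu')=BX'\times_{BY'}BC_{Y'}(\nu').
\]
Pulling (F6) back along the principal fibration $BX\to BY$ gives a mod $2$
equivalence
\begin{equation}\label{decomp}
  \hocolim_{\A^{\mathrm{op}}}BC(V)\to BX .
\end{equation}
By (F7) and (F8), each $C(V)$ is a compact Lie group. A morphism $V\to U$ induces
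inclusions $C(U)\to C(V)$ and $ZC(V)\to ZC(U)$.

Let $P$ be $C(V)$ or a $2$-normalizer of $C(V)$. Then $Z$ is central in $P$, and $V$
is central in $\bar P=P/Z$. Let $\mu\colon V\times\bar P\to\bar P$ be the
multiplication. Suppose that $h\colon P\to X'$ restricts on $Z$ to the inclusion of
the center. By (F4) it induces $\bar h\colon\bar P\to Y'$. Put $\nu'=\bar h|V$, and let
\[
  h^\sharp\colon\bar P\to C_{Y'}(\nu')
\]
be the adjoint of $\bar h\mu$.

\begin{lemma}\label{lift}
Up to homotopy there is exactly one $g\colon P\to C'(\nu')$ that lifts $h$ and
covers $h^\sharp$. The map $\map(BP,BC'(\nu'))_g\to\map(BP,BX')_h$ is an equivalence.
\end{lemma}

\begin{proof}
The morphism $\mu$ is the quotient by the diagonal copy of $V$. By (F4) it induces an
equivalence
\[
  \map(B\bar P,BY')_{\bar h}\to\map(BV\times B\bar P,BY')_{\bar h\mu}
  =\map(B\bar P,BC_{Y'}(\nu'))_{h^\sharp}.
\]
Composition with $C_{Y'}(\nu')\to Y'$ is left inverse to this map, so it too is an
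equivalence. By (F4) it remains one when $\bar P$ is replaced by $P$. Pull it back
along $\map(BP,BX')_h\to\map(BP,BY')$.
\end{proof}

\begin{defn}
A morphism $h\colon C(V)\to X'$ is \emph{admissible} if it restricts on $Z$ to the
inclusion of the center and $h^\sharp$ is an isomorphism.
\end{defn}

For such an $h$, the lift $g$ is an isomorphism, since it is one on $Z$ and on the
quotient by $Z$.

\begin{lemma}\label{adm}
Let $h\colon C(V)\to X'$ be admissible.
\begin{enumerate}
\item The adjoint of $ZC(V)\times C(V)\to C(V)\xrightarrow{h}X'$ is an equivalence
  from the $2$-completion of $BZC(V)$ to $\map(BC(V),BX')_h$.
\item For every morphism $V\to U$ in $\A$, the restriction $h|C(U)$ is admissible.
\item If $C(V)_0$ is rigid, then any admissible morphism that is homotopic to $h$ on
  a $2$-normalizer of $C(V)$ is homotopic to $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Combine Lemma~\ref{lift} with (F3) and (F7).

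(2) Apply (F4) to the sum $V\times U\to U$. It shows that $C_Y(U)$ is the centralizer
of $U$ in $C_Y(V)$, and that $C_{Y'}(\bar h|U)$ is the centralizer of $h^\sharp|U$ in
$C_{Y'}(\nu')$. Under these identifications, $(h|C(U))^\sharp$ is the map on
centralizers induced by the isomorphism $h^\sharp$.

(3) The two morphisms have the same $\nu'$, so they lift to two isomorphisms
$C(V)\to C'(\nu')$. These agree on the $2$-normalizer, by the uniqueness in
Lemma~\ref{lift}. Now use Lemma~\ref{extend}(2).
\end{proof}

An object $V$ is \emph{toral} if it factors through $\dT/Z$. Such a factorization gives
a maximal torus normalizer $N(V)\to C(V)$, where $N(V)\subset N$ is the preimage of
the pointwise stabilizer of $V$ in $W$. Two factorizations are conjugate under $\dN$
by (F1). So the condition that a morphism $C(V)\to X'$ agree with $j'$ on $N(V)$ does
not depend on the factorization.

\begin{lemma}\label{toral}
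Assume that all the groups $C(V)_0$ are rigid. For each toral $V$ there is, up to
homotopy, exactly one admissible $f_V\colon C(V)\to X'$ that agrees with $j'$ on
$N(V)$. For a morphism $V\to U$ of toral objects, $f_V|C(U)\simeq f_U$.
\end{lemma}

\begin{proof}
Take $V\subset\dT/Z$, and let $\nu'$ be the resulting morphism to $Y'$. By (F2) and
(F3), $C(V)$ and $C'(\nu')$ have the same normalizer pair, and their identity
components have the same root subgroups. By Lemma~\ref{underN}, the hypothesis of
Lemma~\ref{extend}(1) holds. As no coroot lies in $2L$, the group $\dZ(C(V)_0)$
consists of all elements of $\dT$ fixed by the Weyl group of $C(V)_0$. We thus get an
isomorphism $g\colon C(V)\to C'(\nu')$ under $N(V)$.

Let $f_V$ be $g$ followed by the map to $X'$. The isomorphism
$C_Y(V)\to C_{Y'}(\nu')$ induced by $g$ is the identity on the central subgroup $V$.
It therefore commutes with $\mu$, and so it is $f_V^\sharp$. Thus $f_V$ is admissible.
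Uniqueness is Lemma~\ref{adm}(3). The last statement follows from uniqueness and
Lemma~\ref{adm}(2).
\end{proof}

All objects of rank one are toral by (F1). We call them \emph{lines}.

\begin{thm}\label{criterion}
Let $X$ be a simple, simply connected compact Lie group or $\DI$. Assume that
\begin{enumerate}
\item $C(V)_0$ is rigid for every object $V$ of $\A$;
\item for every $X'$ as above and every nontoral $V$ of rank two, the homotopy class
  of $f_\ell|C(V)$ is the same for the three lines $\ell\subset V$;
\item $\Lim^k\dZ C=0$ for $k=1,2$, and $\Lim^k(\pi_1(ZC)\otimes\Q)=0$ for $k=1,2,3$.
\end{enumerate}
Then $X$ is rigid.
\end{thm}

\begin{proof}
For any object $V$, choose a line $\ell\subset V$ and put $f_V=f_\ell|C(V)$. Two
distinct lines span an object of rank two, so by Lemma~\ref{toral} and (2) the choice
does not matter. The $f_V$ are therefore admissible and compatible, up to homotopy,
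with all morphisms of $\A$. This means that the spaces
\[
  M(V)=\map(BC(V),BX')_{f_V}
\]
form a diagram on $\A$. By \eqref{decomp}, $\holim M$ is the space of those maps
$BX\to BX'$ whose restriction to each $BC(V)$ is homotopic to $f_V$.

The equivalences of Lemma~\ref{adm}(1) are natural in $V$ up to homotopy. By (3) and
Lemma~\ref{obstruction}, $\holim M$ is nonempty and connected. Any of its points is a
morphism under $T$, hence an isomorphism by (F1).

Conversely, let $f\colon X\to X'$ be an isomorphism under $T$. Its restriction to
$C(\ell)$ is admissible, and agrees with $j'$ on $N(\ell)$ by Lemma~\ref{underN}. So
this restriction is $f_\ell$ for every line $\ell$, and $f$ lies in $\holim M$.
\end{proof}

\section{The simple Lie groups}\label{lie}

In this section $G$ is a simple, simply connected compact Lie group, $Z$ is the
$2$-primary part of its center, and $Y=G/Z$. We verify conditions (2) and (3) of
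Theorem~\ref{criterion}. Except in Lemma~\ref{planes}, all groups and homomorphisms
are meant in the ordinary sense.

\subsection{Commuting involutions}

An \emph{$n$-simplex} is a sequence $\sigma=(a_0,\dots,a_n)$ of commuting elements of
order two in $Y$, with repetitions allowed. Its face $d_k\sigma$ omits $a_k$. The group
$G$ acts on simplices by conjugation, and the stabilizer of $\sigma$ is
$C(\sigma)=C(\langle a_0,\dots,a_n\rangle)$. Let $r(\sigma)$ be the rank of
$C(\sigma)$. We call $\sigma$ \emph{toral} if it lies in a torus, or equivalently if
$r(\sigma)=\rank G$. Three observations will be used repeatedly.

\begin{itemize}
\item[(a)] An edge $(a,b)$ is toral if and only if the lifts of $a$ and $b$ to $G$
  commute. This is because centralizers of elements of $G$ are connected \cite{Bo}.
\item[(b)] If $t$ is an involution in $C_Y(\sigma)_0$, and $\tau$ is $\sigma$ or one of
  its faces, then $r(t,\tau)=r(\tau)$. Indeed, $t$ lies in a maximal torus of
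  $C_Y(\tau)$.
\item[(c)] If $\tau$ is toral and $C(z,\tau)$ is finite, then $C_Y(\tau)_0$ is a maximal
  torus of $Y$ that contains $\tau$ and is inverted by $z$. Indeed, $z$ has no nonzero
  fixed vector in the Lie algebra of $C_Y(\tau)$. So it acts as $-1$, and this Lie
  algebra is abelian.
\end{itemize}

\begin{lemma}\label{positive}
If $G\ne\SU(2)$, then $C(a,b)$ has positive dimension for every edge $(a,b)$.
\end{lemma}

\begin{proof}
Otherwise $C_Y(a)_0$ is a maximal torus, by (c), so every root takes the value $-1$ on
$a$. Then no root is a sum of two roots. As $G$ is simple, it has rank one.
\end{proof}

\subsection{Rank two nontoral objects}

\begin{lemma}\label{planes}
For $X=G$, condition \textup{(1)} of Theorem~\ref{criterion} implies condition
\textup{(2)}.
\end{lemma}

\begin{proof}
Let $V$ be nontoral of rank two. If $G=\SU(2)$, then $C(V)$ is the quaternion group of
order $8$, and $X'\cong\SU(2)$ by (F2) and (F5). By (F7), the morphisms $f_\ell|C(V)$
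are then faithful representations of the quaternion group in $\SU(2)$, and all of
these are conjugate.

Otherwise a maximal torus $S$ of $C_Y(V)$ is nontrivial, by Lemma~\ref{positive}. Let
$P$ be a $2$-normalizer of $C(V)$ with $S\subset P/Z$. The number of involutions in $S$
is odd, so $P$ centralizes one of them, say $t$. For each line $\ell\subset V$, the
group $U=\langle\ell,t\rangle$ is toral by (b), and $P\subset C(U)$. By
Lemma~\ref{toral},
\[
  f_\ell|P\simeq f_U|P\simeq f_{\langle t\rangle}|P .
\]
The right-hand side does not involve $\ell$. Now apply Lemma~\ref{adm}(2) and (3).
\end{proof}

\subsection{Higher limits}

Let $\mathfrak z(\sigma)=\pi_1(ZC(\sigma))\otimes\R$ be the Lie algebra of $ZC(\sigma)$,
and let $F$ be one of the functors $\dZ C$ and $\mathfrak z$. Then
$F(d_k\sigma)\subset F(\sigma)$. By Lemma~\ref{cochains}, $\Lim^*F$ is the cohomology
of the complex whose $n$-cochains are the $G$-equivariant functions $\varphi$ on
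$n$-simplices with $\varphi(\sigma)\in F(\sigma)$. We write the values additively, as
every sum below takes place in an abelian group. If $\varphi$ is a cocycle and $t$ is an
involution commuting with $\sigma$, the equation $\delta\varphi(t,\sigma)=0$ reads
\begin{equation}\label{cone}
  \varphi(\sigma)=\sum_k(-1)^k\varphi(t,d_k\sigma).
\end{equation}
The whole proof consists of choosing $t$ well in this formula.

\begin{lemma}\label{average}
Let $n,r\ge1$, and let $\varphi$ be an $n$-cocycle that vanishes whenever
$r(\sigma)>r$. If $F=\dZ C$, assume that $r=\rank G$. Then $\varphi$ is cohomologous to
a cocycle that vanishes whenever $r(\sigma)\ge r$.
\end{lemma}

\begin{proof}
For an $(n-1)$-simplex $\tau$ with $r(\tau)=r$, choose a maximal torus $S$ of
$C_Y(\tau)$ and put
\[
  \psi(\tau)=\frac1{2^r-1}\sum_t\varphi(t,\tau),
\]
where $t$ runs through the involutions of $S$. For all other $\tau$ put $\psi(\tau)=0$.

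Since $S$ is a maximal torus of $C_Y(t,\tau)$, all terms lie in the Lie algebra of $S$
when $F=\mathfrak z$. When $F=\dZ C$, they lie in the $2$-power torsion of the maximal
torus $T\subset G$ that covers $S$. In both cases the division makes sense. The average
is fixed by the normalizer of $S$ in $C(\tau)$, and in particular by the reflections of
$C(\tau)_0$. It is therefore killed by the roots of $C(\tau)_0$. This is clear in the
Lie algebra, and it holds in $T$ because the coroots of a simply connected group are
injective homomorphisms $\mathrm U(1)\to T$. So $\psi(\tau)$ is centralized by
$C(\tau)_0$. As the normalizer of $S$ meets every component of $C(\tau)$, we get
$\psi(\tau)\in F(\tau)$. Conjugacy of maximal tori now shows that $\psi(\tau)$ is
independent of $S$, and that $\psi$ is equivariant.

If $r(\sigma)>r$, then $\delta\psi(\sigma)=0$. If $r(\sigma)=r$, average \eqref{cone}
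over the involutions $t$ in a maximal torus of $C_Y(\sigma)$. A face with
$r(d_k\sigma)=r$ contributes $(-1)^k\psi(d_k\sigma)$. For a face with
$r(d_k\sigma)>r$, both $\psi(d_k\sigma)$ and, by (b), all the $\varphi(t,d_k\sigma)$
vanish. So $\varphi(\sigma)=\delta\psi(\sigma)$, and $\varphi-\delta\psi$ is as required.
\end{proof}

\begin{lemma}\label{triples}
Let $\varphi$ be a $2$-cocycle with values in $\dZ C$ that vanishes on toral simplices.
Then $\varphi$ vanishes on every $2$-simplex whose three edges are toral.
\end{lemma}

\begin{proof}
Let $\sigma$ be such a simplex. If $C(\sigma)$ has positive dimension, choose an
involution $t\in C_Y(\sigma)_0$. By (b), all simplices on the right of \eqref{cone} are
toral, so $\varphi(\sigma)=0$.

Suppose that $C(\sigma)$ is finite, and let $E\subset Y$ be the group generated by
$\sigma$. Its preimage in $G$ is abelian. By (a), its subgroups of rank at most two are
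toral, and so $E$ has rank three. Thus $\varphi$ vanishes on the $2$-simplices in $E$
that are not bases. Let $M\subset\dZ C(E)$ be the finite $2$-group generated by the
values of $\varphi$ on the bases of $E$.

Let $(z,x,y)$ be a basis. By (c), $S=C_Y(x,y)_0$ is a maximal torus that contains $x$
and $y$ and is inverted by $z$. Choose $u,v\in S$ with $u^2=x$ and $v^2=y$. Conjugation
by $u$ and by $v$ fixes $x$ and $y$, and sends $z$ to $xz$ and to $yz$ respectively. So
$u$ and $v$ normalize $E$ and act on $M$. The element $m=\varphi(z,x,y)$ lies in
$C(x,y)$, so it normalizes the preimage $T$ of $S$. The commutator $(v-1)m$ therefore
lies in $T$ and is fixed by $u$. That is, $(u-1)(v-1)m=0$. Hence
\[
  \sum_{1\ne t\in E}\varphi(t,x,y)=m+um+vm+uvm=2(um+vm)\in2M .
\]
This holds for every independent pair $x,y$ in $E$. Summing \eqref{cone} over the seven
involutions $t\in E$, for each basis of $E$, gives $7M\subset2M$. So $M=0$.
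\end{proof}

\begin{lemma}\label{central}
Let $G\ne\SU(2)$, and let $\varphi$ be as in Lemma~\ref{triples}. Then $\varphi$ is
cohomologous to a cocycle with values in $Z$.
\end{lemma}

\begin{proof}
If $m\in\dZ C(\sigma)$ is not in $Z$, let $\iota(m)$ be the involution in the cyclic
group generated by the image of $m$ in $Y$. Its lifts centralize $C(\sigma)$. By (a),
\begin{equation}\label{apex}
  \text{the edge $(\iota(m),t)$ is toral for every involution $t\in C_Y(\sigma)$.}
\end{equation}

Fix a nontoral edge $(a,b)$. Let $D$ be the image in $Y$ of the centralizer in $G$ of
lifts of $a$ and $b$. It is a normal subgroup of finite index in $C_Y(a,b)$, so it has
positive dimension by Lemma~\ref{positive}. Its involutions are the $t$ for which
$(t,a)$ and $(t,b)$ are toral edges. For these put $m_t=\varphi(t,a,b)$. If $t,t'\in D$
form a toral edge, then \eqref{cone} and Lemma~\ref{triples} give
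\[
  m_{t'}=m_t-\varphi(t,t',b)+\varphi(t,t',a)=m_t .
\]
Suppose that $m_t\notin Z$ for some $t$, and let $t'\in D$ be any involution commuting
with $t$. By \eqref{apex}, $u=\iota(m_t)$ forms a toral edge with each of $a,b,t,t'$. So
$u\in D$ and $m_{t'}=m_u=m_t$. By Lemma~\ref{graph}, all the $m_t$ are then equal. By
equivariance their common value is centralized by $C(a,b)$, so it lies in $\dZ C(a,b)$.
In this case let $\psi(a,b)$ be the common value. If all the $m_t$ lie in $Z$, or if
$(a,b)$ is toral, put $\psi(a,b)=0$.

This defines a $1$-cochain $\psi$. The cocycle $\varphi'=\varphi-\delta\psi$ satisfies
$\varphi'(t,a,b)\in Z$ whenever $(t,a)$ and $(t,b)$ are toral. Suppose that
$m=\varphi'(\sigma)\notin Z$ for some $2$-simplex $\sigma$. Apply \eqref{cone} to
$\varphi'$ with $t=\iota(m)$. By \eqref{apex}, all three terms on the right lie in $Z$,
which is a contradiction.
\end{proof}

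\begin{proof}[Proof of Theorem~\ref{vanish}]
We have $\mathfrak z(\sigma)=0$ when $r(\sigma)=0$. Descending induction on $r$ in
Lemma~\ref{average} thus gives $\Lim^k\mathfrak z=0$ for $k\ge1$. There are finitely many
conjugacy classes of simplices in each dimension, so the same holds with $\Q$ or $\Q_2$
in place of $\R$.

We turn to $\dZ C$. If $G=\SU(2)$, each $C(V)$ is a torus normalizer or a quaternion
group. Then $\dZ C$ is the constant functor $Z$, and (F6) applies. So let $G\ne\SU(2)$,
and let $\varphi$ be a cocycle of degree $1$ or $2$. By Lemma~\ref{average} we may assume
that $\varphi$ vanishes on toral simplices.

In degree $1$, Lemma~\ref{positive} provides an involution $t\in C_Y(a,b)_0$ for each
edge $(a,b)$. By (b) and \eqref{cone}, $\varphi(a,b)=\varphi(t,b)-\varphi(t,a)=0$. In
degree $2$, Lemma~\ref{central} shows that the class of $\varphi$ comes from the
constant functor $Z$, which has no higher limits by (F6).
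\end{proof}

\section{The $2$-compact group $\DI$}\label{di4}

\begin{lemma}\label{dilemma}
Conditions \textup{(2)} and \textup{(3)} of Theorem~\ref{criterion} hold for $\DI$.
\end{lemma}

\begin{proof}
By (F8) there is only one isomorphism class of objects of rank two. It is toral because
$T$ has rank three, so condition (2) is empty. Also $ZC(V)=V$, so $\pi_1(ZC)=0$.

Put $E=\F_2^4$. A nonzero subspace of $E$ is the fixed space of its pointwise stabilizer
in $\GL(E)$. So the complex of Lemma~\ref{cochains} for the functor $V\mapsto V$ consists
of all $\GL(E)$-equivariant functions $(E\smallsetminus0)^{n+1}\to E$. If $\varphi$ is a
cocycle of positive degree, put $\psi(\tau)=\sum_{t\ne0}\varphi(t,\tau)$. Summing
\eqref{cone} over $t$ gives $\delta\psi=15\varphi=\varphi$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{rigid}}

We first treat compact connected Lie groups, by induction on the dimension. By
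Lemma~\ref{reduce} we may assume that $G$ is simple and simply connected. The center of
$G/Z$ has odd order, so each $C(V)_0$ is a Lie group of smaller dimension than $G$. This
gives condition (1) of Theorem~\ref{criterion}. Lemma~\ref{planes} and
Theorem~\ref{vanish} give conditions (2) and (3). So $G$ is rigid.

The centralizers in $\DI$ are Lie groups, so $\DI$ is rigid by Theorem~\ref{criterion}
and Lemma~\ref{dilemma}. By Lemma~\ref{reduce}, every $G\times\DI^t$ is rigid. By (F9),
any connected $2$-compact group has the same root datum as one of these products. It is
therefore isomorphic to that product, and so it is rigid. \qed

\subsection{Proof of Theorem~\ref{main}}

Part (1) was shown in the previous paragraph.

For (3), let $X$ be a $2$-compact group. An automorphism $f$ with $fj=j$ is the identity,
by Lemma~\ref{extend}(2). Now let $X$ be LHS, and let $X'$ have the same pair $(N,N_0)$.
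By (F2), $X_0$ and $X'_0$ have the same root datum. Let $f_0\colon X_0\to X'_0$ be the
isomorphism under $T$. By Lemma~\ref{maps}, $f_0j_0\simeq j'_0\alpha_0$ for a unique
$\alpha_0\in H^1(W_0;\dT)$.

The group $\pi=W/W_0$ acts by monodromy on the homotopy classes of all these maps, and it
fixes $j_0$ and $j'_0$. For $g\in\pi$, the isomorphism $g\cdot f_0$ restricts to
$j'_0(g\cdot\alpha_0)$, so it is under $T$. By rigidity $g\cdot f_0=f_0$, and hence
$g\cdot\alpha_0=\alpha_0$. Since $X$ is LHS, $\alpha_0$ is the restriction of some
$\alpha_1\in H^1(W;\dT)$. Apply Lemma~\ref{extend}(1) with $j'\alpha_1$ in place of $j'$.
It gives an isomorphism $f\colon X\to X'$ and an $\alpha\in H^1(W;\dT)$ such that $fj$ is
based homotopic to $j'\alpha_1\alpha$. So $X$ is totally $N$-determined.

For (2), a connected $2$-compact group is LHS, hence totally $N$-determined. An
automorphism that induces the identity on $\pi_*(BN)$ is under $T$, so it is the identity
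by Theorem~\ref{rigid}. \qed

\section{Miscellaneous}

The four lemmas below are independent of the arguments above.

\subsection{Limits}

\begin{lemma}\label{cochains}
Let $F$ be a covariant functor from $\A(Y)$ to abelian groups. Then $\Lim^*F$ is the
cohomology of the complex
\[
  C^n=\prod_{[V;\,a_0,\dots,a_n]}F(V),\qquad
  \delta\varphi(\sigma)=\sum_k(-1)^k\varphi(d_k\sigma).
\]
The product is over the isomorphism classes of objects $V$ equipped with a generating
sequence of $n+1$ nontrivial elements.
\end{lemma}

\begin{proof}
Let $P_n(U)$ be the free abelian group on $(U\smallsetminus1)^{n+1}$. With the usual
boundary, $P_*(U)$ is a resolution of $\Z$, natural in the object $U$. A morphism
$V\to U$ is determined by the image of a generating sequence, and every sequence in $U$
generates a subobject. So $P_n$ is the direct sum of the free functors
$\Z[\A(Y)(V,-)]$, one for each class $[V;a_0,\dots,a_n]$. Thus $P_*$ is a projective
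resolution of the constant functor, and $\operatorname{Hom}(P_*,F)=C^*$.
\end{proof}

\begin{lemma}\label{obstruction}
Let $M$ be a diagram of spaces, each equivalent to the classifying space of an abelian
$2$-compact group, and let $\check A$ be the functor of discrete approximations. Assume
that $\Lim^k(\pi_2M\otimes\Q)=0$ for $k=1,2,3$. Then $\holim M$ is nonempty if and only
if an obstruction class in $\Lim^2\check A$ vanishes. In that case $\Lim^1\check A$ acts
freely and transitively on $\pi_0\holim M$. The class and the action are natural in $M$.
\end{lemma}

The assumption always holds for a diagram over a finite group $\pi$, that is, for a
fibration over $B\pi$. The homotopy limit is then the space of sections.

\begin{proof}
Rationalize functorially, to get a map $M\to M_\Q$ of diagrams. The values of $M_\Q$ are
spaces $K(\pi_2M\otimes\Q,2)$, and the homotopy fibres are spaces $K(\check A,1)$. By the
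assumption and obstruction theory for homotopy limits \cite{Wo}, $\holim M_\Q$ is
nonempty and simply connected. Choose a point in it. The homotopy fibre of
$\holim M\to\holim M_\Q$ over this point has the same set of components as $\holim M$.
It is the homotopy limit of a diagram of spaces $K(\check A,1)$, and for such a diagram
the assertions are again those of \cite{Wo}. For naturality, use the image of the chosen
point.
\end{proof}

\subsection{Lie group theory}

\begin{lemma}\label{split}
Let $H$ be a connected $2$-compact group. Then $\dZ(H)$ has a complement in $\dT^W$ that
is preserved by all automorphisms of the root datum.
\end{lemma}

\begin{proof}
By (F3) this is a statement about the root datum, so by (F9) we may take
$H=G\times\DI^t$. If $b_s\notin2L$, then $\dT^s=\ker\beta_s$. If $b_s\in2L$, then $s$
belongs to $G$, and all roots are even on $b_s$. Thus $\beta_s$ is a short root of a
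simple normal subgroup of type $B_n$, $n\ge1$. The lattice of this subgroup contains
$b_s/2$, so the subgroup is $\SO(2n+1)$. Being centerless, it is a direct factor.

Write $H=H_1\times H_2$, where $H_1$ is the product of these factors. Then
$\dZ(H)=\dZ(H_2)=\dT_2^W$, so $\dT_1^W$ is a complement. It is invariant because $\dT_1$
is the sum of the groups $\dT_s$ with $b_s\in2L$.
\end{proof}

\begin{lemma}\label{graph}
In a compact Lie group $D$ of positive dimension, any two involutions are joined by a
chain of involutions in which consecutive members commute.
\end{lemma}

\begin{proof}
Let $t$ be an involution, and let $\xi\ne0$ be an eigenvector of $\operatorname{Ad}(t)$.
The closure of $\exp(\R\xi)$ is a torus that $t$ centralizes or inverts. Its involutions
commute with $t$ and with $e^\xi te^{-\xi}$. In particular, $t$ is joined to an involution
in $D_0$.

The $(-1)$-eigenspace of $\operatorname{Ad}(t)$ is complementary to the Lie algebra of
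$C_D(t)$. As $\xi$ runs through it, the elements $e^\xi te^{-\xi}$ therefore fill a
neighborhood of $t$ in its conjugacy class. All of them are joined to $t$. By
connectedness, $t$ is joined to all its $D_0$-conjugates. Finally, every involution of
$D_0$ is $D_0$-conjugate into a fixed maximal torus, where all involutions commute.
\end{proof}

\end{document}
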